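# Multiparameter quantum estimation with Gaussian states: how many copies are needed to attain the Holevo bound

Claude

*Autonomous unpublished manuscript*

## Abstract

The Holevo Cramér–Rao bound (HCRB) of a bosonic Gaussian model can be computed by a semidefinite program, but it describes joint measurements on unboundedly many copies. We determine how far it can lie from the precision attainable on $k$ copies. For $m\ge2$ modes with thermal occupations at least $N$, the largest relative gap over all Gaussian models and weight matrices is, up to universal constants,
$$\min\left\{m,\ \frac1N,\ \sqrt{\frac{m}{kN(N+1)}}\right\}.$$
This holds for every $m\ge 2$, $k\ge1$ and $N>0$. The block size needed for a given accuracy is therefore linear in $m$, although a model can have $2m^2+3m$ parameters. For large blocks the rate is attained by an explicit receiver, which transfers all linear and quadratic observables to canonical operators and reads them out according to the solution of the semidefinite program. The matching lower bound comes from estimating the coherence matrix of thermal light.

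---

Different parameters of a quantum state usually call for incompatible measurements. The HCRB [2] accounts for this, and gives the precision of joint measurements in the limit of many copies [3,4]. Chang, Genoni and Albarelli [1] showed that, for Gaussian states, it is the value of a semidefinite program (SDP) built from the first and second moments. Their result does not say how close a receiver holding $k$ copies can come to this value, or which measurement it should perform.

Parts of this question have been studied recently. Tsang [5] proposed coupling collective observables to bosonic ancillas, and left open how many copies the underlying central-limit approximation needs. Aziz, Smerzi and Wang [6] classified the convergence rates of compatible, full-rank, finite-dimensional models as zero, $k^{-1}$ or $k^{-1/2}$, with model-dependent constants. As reported there, Chen [7] obtained readouts with prescribed first moments and excess error $O(k^{-1/2})$ for two observables and $O(k^{-1/3})$ for several.

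For Gaussian states, the known block-size laws concern tomography in trace distance, up to constant factors. Chen, Mele, Mele and Preskill [8] found the single-copy overhead $\min\{m,1+1/N\}$. Their lower bound and Rubin's upper bound [9] give the $k$-copy overhead $m/\min\{\sqrt k,m\}$ for cold states, whose occupations are $O(1/m)$. Ref. [9] lists intermediate temperatures as open.

Here we solve the local estimation problem at all temperatures and block sizes. The result covers arbitrary models and weights, including incompatible ones. It also resolves the regime in which the error is a factor $1+o(1)$ above the HCRB, which constant-factor bounds do not see.

Sec. I fixes the framework. Sec. II states the results, derives them and applies them to examples, and Sec. III discusses their scope. Technical estimates are proved in the appendices. We write $a\lesssim b$, or $a=O(b)$, when $a$ is at most a universal constant times $b$.

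## I. Methods

### A. Multiparameter estimation with blocks of copies

Let $\rho_\theta$, $\theta\in\mathbb R^p$, be a smooth family of $m$-mode Gaussian states with invertible quantum Fisher information matrix. The operating point is $\theta=0$, and $\rho=\rho_0$. A POVM $\Pi$ on $k$ copies has outcome law $P$, with derivatives $\partial_\alpha P(dx)=\mathrm{Tr}[\Pi(dx)\,\partial_\alpha\rho_\theta^{\otimes k}]$. An estimator $\check\theta$ is locally unbiased if $\int\check\theta\,dP=0$ and $\int\check\theta_\alpha\,\partial_{\alpha'}P=\delta_{\alpha\alpha'}$.

Denoting its covariance matrix by $\Sigma$, the optimal error per copy for a weight $W>0$ is
$$C^{(k)}=k\,\inf_{\Pi,\check\theta}\ \mathrm{tr}(W\Sigma).\tag{1}$$
Thus $C^{(1)}$ is the most informative bound. Averaging repetitions gives $C^{(k')}\le C^{(k)}$ whenever $k$ divides $k'$. The substitution $\theta\mapsto\sqrt W\theta$ lets us set $W=I$.

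Let $\mathcal V$ be the real space of Hermitian polynomials of degree at most two in the canonical operators, with zero mean in $\rho$. On it define
$$\langle X,Y\rangle=\mathrm{Re}\,\mathrm{Tr}(\rho XY),\qquad \omega(X,Y)=2\,\mathrm{Im}\,\mathrm{Tr}(\rho XY),\qquad \|X\|^2=\langle X,X\rangle .$$

We use the following result of Ref. [1], for states without pure normal modes. The symmetric logarithmic derivatives (SLDs) $L_\alpha$ belong to $\mathcal V$, and the HCRB is
$$C^{\rm H}=\min\Big\{\sum_\alpha\|X_\alpha\|^2+\tfrac12\big\|[\omega(X_\alpha,X_{\alpha'})]\big\|_1\ :\ X_\alpha\in\mathcal V,\ \langle X_\alpha,L_{\alpha'}\rangle=\delta_{\alpha\alpha'}\Big\}.\tag{2}$$
This minimization is their SDP. Dropping the trace norm gives the SLD bound $C^{\rm S}$, and $C^{\rm S}\le C^{\rm H}\le C^{(k)}$ [2,3].

### B. Gaussian quantum systems

A Gaussian unitary brings $\rho$ to a product of thermal states with occupations $N_1,\dots,N_m$ [10]. We work in this frame, assume $N_i\ge N>0$, and put
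$$\kappa=N(N+1),\qquad \mu=\frac{m}{k\kappa}.$$

Let mode indices run over $1,\dots,m,\bar1,\dots,\bar m$, with $b_i=a_i$, $b_{\bar i}=a_i^\dagger$ and $N_{\bar i}=N_i$. Set $\eta_i=1$ for unbarred indices and $\eta_i=-1$ for barred ones. Put $\lambda_i=N_i+\frac12$ and $\Lambda_i=\eta_i\lambda_i$, and write $\eta,\Lambda$ for the corresponding diagonal matrices.

The symplectic Lie algebra $\mathfrak s$ consists of the matrices with $y^\dagger\eta+\eta y=0$ and $y_{\bar i\bar j}=y_{ij}^*$. The Hermitian quadratic and linear observables are
$$Q(y)=\tfrac{\rm i}2\,b^\dagger\eta y\,b,\qquad \ell(u)=\sum_iu_ib_i\quad(u_{\bar i}=u_i^*).$$
The commutation relations give
$$e^{{\rm i}Q(y)}\,b\,e^{-{\rm i}Q(y)}=e^yb,\qquad -{\rm i}[Q(y),Q(z)]=Q([y,z]).$$

We identify $v=(y,u)$ with the observable $Q(y)-\mathrm{Tr}[\rho Q(y)]+\ell(u)\in\mathcal V$. Wick's theorem yields
$$\|v\|^2=\tfrac12\sum_{ij}w_{ij}|y_{ij}|^2+\sum_i\lambda_i|u_i|^2,\qquad w_{ij}=\lambda_i\lambda_j-\tfrac14\eta_i\eta_j,\tag{3}$$
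$$\omega(y,z)=\mathrm{Tr}\big[\rho\, Q([y,z])\big]=\tfrac{\rm i}2\sum_{lj}(\Lambda_l-\Lambda_j)\,y_{lj}z_{jl}.\tag{4}$$
Linear and quadratic observables are orthogonal for both forms.

Entries with $\eta_i=\eta_j$ are called *passive*, and the others *active*. The passive observables are $\mathcal N(h)=\sum_{i,j=1}^m h_{ij}a_i^\dagger a_j$ with $h$ Hermitian. After centering, their squared norm is $\sum w_{ij}|h_{ij}|^2$, with $w_{ij}=N_iN_j+(N_i+N_j)/2$.

The weights obey
$$w_{li}w_{ij}\ge\tfrac\kappa2w_{lj},\qquad\lambda_iw_{ij}\ge\tfrac\kappa2\lambda_j,\qquad|\Lambda_i-\Lambda_j|\le2w_{ij}.\tag{5}$$
To see this, put $\lambda_i^\pm=\lambda_i\pm\eta_i/2\ge0$, so that $\lambda_i^+\lambda_i^-\ge\kappa$ and $2w_{ij}=\lambda_i^+\lambda_j^-+\lambda_i^-\lambda_j^+$. The first two inequalities follow by expanding the products and keeping only the terms that contain $\lambda_i^+\lambda_i^-$. The third follows from $|\Lambda_i-\Lambda_j|=|\lambda_i^+\lambda_j^--\lambda_i^-\lambda_j^+|$.

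## II. Results

### A. Overview of main results

Let $\Delta_k(m,N)$ be the supremum of $C^{(k)}/C^{\rm H}-1$ over all weights and all $m$-mode Gaussian models whose occupations at the operating point are at least $N$.

**Theorem 1.** For all $m\ge2$, $k\ge1$ and $N>0$,
$$\min\{m,N^{-1},\sqrt\mu\}\ \lesssim\ \Delta_k(m,N)\ \lesssim\ \min\{m,N^{-1},\sqrt\mu\}.\tag{6}$$
Moreover,
$$\Delta_k(m,N)\ \ge\ \tfrac1{130}\min\{(N+1)^{-1},\sqrt\mu\}.\tag{7}$$

In particular, let $0<\delta<1/[130(N+1)]$. The smallest block size that brings every model within a factor $1+\delta$ of its HCRB is
$$k=\Theta\!\left(\frac{m}{\delta^2N(N+1)}\right).$$

The rate for large blocks is achieved constructively.

**Theorem 2.** For every Gaussian model with $m\ge1$ and $N_i\ge N>0$, every weight and every $k$, there is a locally unbiased measurement on $k$ copies with
$$k\,\mathrm{tr}(W\Sigma)\le\big[1+O(\sqrt\mu+\mu)\big]\,C^{\rm H}.\tag{8}$$
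It uses a pointer of $m(2m+1)$ modes in a Gaussian state, a coupling that does not depend on $W$ or on the derivatives of the model, and a Gaussian readout built from a minimizer $\{X_\alpha\}$ of (2). On $k$ copies of any state $\rho'$ with finite fourth moments, $\check\theta_\alpha$ has mean exactly $\mathrm{Tr}(\rho'X_\alpha)$.

### B. Derivations

**Coupling the copies to a pointer.** The pointer is of Arthurs–Kelly type [11,5]. Its position is a point $g\in\mathfrak s$, where $\mathfrak s$ carries the norm (3) and has an orthonormal basis $\{e_\nu\}$. Its wave function is $\phi(g)\propto e^{-\|g\|^2/4}$. We write $\mathbb E$ for the average over the standard Gaussian law $\phi^2$.

For a parameter $\beta>0$ to be chosen, set
$$\tau=\beta\sqrt{\kappa/m},\qquad\varepsilon=\frac1{k\tau^2}=\frac\mu{\beta^2}.$$
Conditioned on $g$, each copy undergoes the Gaussian unitary
$$S(g)=e^{-{\rm i}Q(K)},\qquad K=\tau g+\tau^2T(g),\qquad T(g)_{lj}=\sum_ic_{lij}\,g_{li}g_{ij},\tag{9}$$
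where
$$c_{lij}=\frac{(\Lambda_l-\Lambda_i)^2-(\Lambda_i-\Lambda_j)^2}{(\Lambda_l-\Lambda_i)^2+(\Lambda_i-\Lambda_j)^2+(\Lambda_j-\Lambda_l)^2}.$$
We take $c_{lij}=0$ if the denominator vanishes. Clearly $|c_{lij}|\le1$. The symmetries $c_{jil}=-c_{lij}$ and $c_{\bar l\bar i\bar j}=c_{lij}$ imply $T(g)\in\mathfrak s$.

Put $M=e^K$, and let $\partial_y$ be the derivative with respect to $g$ in the direction $y$. Define a $g$-dependent linear map on $\mathcal V$ by
$$G(y,u)=\big(\tau^{-1}M^{-1}\partial_yM,\ M^{\top}u\big).$$
Duhamel's formula and the commutation relations give
$${\rm i}S^\dagger\partial_yS=\tau Q(Gy),\qquad S^\dagger\ell(u)S=\ell(Gu).\tag{10}$$

The coupling distorts the mean commutators by
$$D(z,y)=\omega(Gz,Gy)-\omega(z,y),\qquad y,z\in\mathfrak s .$$
The term $T$ is chosen to cancel the part of $D$ that is linear in $g$. It is an explicit first step of a Darboux change of coordinates [12].

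**Lemma 1** (Appendix A). There is a universal $\beta_0>0$ such that, for $\beta\le\beta_0$,
$$\mathbb E\|Gv-v\|^2\lesssim\beta^2\|v\|^2,\qquad\|\mathbb EGv-v\|\lesssim\beta^2\|v\|,\qquad\sum_\nu\mathbb E\,D(e_\nu,y)^2\lesssim\beta^4\|y\|^2 .$$

The pointer also acquires a geometric phase, which acts as a vector potential. A similar magnetic picture is used in Ref. [6]. The next lemma chooses a gauge in which every component of the potential is small.

**Lemma 2** (Appendix B). Let $A$ be a smooth real one-form on $\mathfrak s$. Suppose its components $A_y$ and its curl $dA(z,y)=\partial_zA_y-\partial_yA_z$ are square integrable under $\mathbb E$. Then there is a real function $f$, square integrable together with its weak gradient, such that $\tilde A_y=A_y+\partial_yf$ satisfies
$$\mathbb E\tilde A_y=0,\qquad\mathbb E\tilde A_y^2\le\tfrac14\sum_\nu\mathbb E\,dA(e_\nu,y)^2\qquad\text{for all }y .$$

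**Transfer to canonical operators.** Apply Lemma 2 to
$$A_y=k\tau\,\mathrm{Tr}[\rho\,Q(Gy)]+\frac{\omega(g,y)}{2\varepsilon}.$$
The Maurer–Cartan identity reads $\partial_z(Gy)-\partial_y(Gz)=-\tau[Gz,Gy]$. Together with (4), it gives $dA=-D/\varepsilon$. Lemma 1 supplies the required integrability and shows that
$$\mathbb E\tilde A_y^2\lesssim\beta^4\varepsilon^{-2}\|y\|^2.\tag{11}$$
The complete coupling is
$$\mathcal U=e^{-{\rm i}f(g)}\,S(g)^{\otimes k}.$$

Let $\Phi=\mathbb EG$. After decreasing $\beta_0$ if necessary, Lemma 1 makes $\Phi$ invertible, with $\|\Phi^{-1}-I\|\lesssim\beta^2$ and $\|\Phi^{-1}\|\le2$. For $X\in\mathcal V$, write $v=(y,u)=\Phi^{-1}X$ and define
$$R(X)=\sqrt\varepsilon\Big({\rm i}\partial_y+\frac{\omega(g,y)}{2\varepsilon}\Big)+\frac1{\sqrt k}\sum_{t=1}^k\ell(u)^{(t)},$$
where the superscript labels the copy. These operators are real linear combinations of quadratures. They obey, exactly,
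$$[R(X),R(X')]={\rm i}\,\omega(\Phi^{-1}X,\Phi^{-1}X').\tag{12}$$

By (10) and $\sqrt\varepsilon\,\tau=k^{-1/2}$,
$$\mathcal U^\dagger R(X)\,\mathcal U=\sqrt\varepsilon\,({\rm i}\partial_y+\tilde A_y)+\frac1{\sqrt k}\sum_t(Gv)^{(t)}.\tag{13}$$
This identity is applied to $\phi\otimes\Psi$, where $\Psi$ purifies $\rho^{\otimes k}$. The two lemmas show that $\mathcal U(\phi\otimes\Psi)$ has square-integrable weak derivatives in $g$, so it lies in the domain of $R(X)$.

The first term of (13) has zero mean and does not act on the copies. Since $\mathbb EGv=X$, the mean of $R(X)$ on the input $\rho'^{\otimes k}$ is $\sqrt k\,\mathrm{Tr}(\rho'X)$. For a tangent $\partial\rho=\frac12\{\rho,L\}$ with $L\in\mathcal V$, the response is the real part of the matrix element of (13) between $\phi\otimes\sum_tL^{(t)}\Psi$ and $\phi\otimes\Psi$. It equals $\sqrt k\,\langle X,L\rangle$.

The variance of (13) has no cross terms. Indeed, $Gv$ has zero mean for each $g$, while ${\rm i}\partial_y\phi$ is imaginary and $\tilde A_y\phi$ is real. Hence
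$$\mathrm{Var}\,R(X)=\mathbb E\|Gv\|^2+\tfrac\varepsilon4\|y\|^2+\varepsilon\,\mathbb E\tilde A_y^2 .$$
Also $\mathbb E\|Gv\|^2=\|X\|^2+\mathbb E\|Gv-\mathbb EGv\|^2\le\|X\|^2+\mathbb E\|Gv-v\|^2$. By Lemma 1 and (11), the variance exceeds $\|X\|^2$ by at most $O(\beta^2+\varepsilon+\beta^4/\varepsilon)\|X\|^2$.

Choosing $\beta^2=\min\{\sqrt\mu,\beta_0^2\}$ gives
$$\mathrm{Var}\,R(X)\le\big[1+O(\sqrt\mu+\mu)\big]\|X\|^2,\qquad\|\Phi^{-1}-I\|\lesssim\sqrt\mu.\tag{14}$$
Without $T$, the last error term would be $\beta^2/\varepsilon$, and the same argument would give only $\mu^{1/3}$.

**Readout and proof of Theorem 2.** Let $X_\alpha$ minimize (2). Put $v_\alpha=\Phi^{-1}X_\alpha$ and $\Xi_{\alpha\alpha'}=\frac12\omega(v_\alpha,v_{\alpha'})$.

The matrix $|\Xi|-{\rm i}\Xi$ is positive semidefinite. It is therefore the second-moment matrix of some quadratures $\xi_\alpha$ of ancillary modes in the vacuum, as in Holevo's measurement for shift models [2]. By (12), the operators
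$$\check\theta_\alpha=\frac{R(X_\alpha)+\xi_\alpha}{\sqrt k}$$
commute, so a Gaussian measurement reads them jointly. The means and responses computed above show that this estimator is locally unbiased and has the stated mean. Its error is
$$k\,\mathrm{tr}\,\Sigma=\sum_\alpha\mathrm{Var}\,R(X_\alpha)+\|\Xi\|_1 .$$

The matrix $\Xi$ is the imaginary part of the Gram matrix of the vectors $v_\alpha\sqrt\rho$. The Cauchy–Schwarz inequality for Hilbert–Schmidt norms gives
$$\big\|\Xi-\tfrac12[\omega(X_\alpha,X_{\alpha'})]\big\|_1\le3\|\Phi^{-1}-I\|\sum_\alpha\|X_\alpha\|^2 .$$
Since $\sum_\alpha\|X_\alpha\|^2\le C^{\rm H}$, Eq. (14) proves (8). ∎

**Upper bound for small blocks.** Say that a subspace of $\mathcal V$ has *cost* at most $c$ if one measurement on $k$ copies gives zero-mean estimators $x(X)$, linear in $X$ on that subspace, with two properties:

- $\int x(X)\,\partial P=\langle X,L\rangle$ for every tangent with SLD $L\in\mathcal V$;
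- $k\int x(X)^2dP\le c\|X\|^2$.

If $\mathcal V$ has cost $c$, then $C^{(k)}\le c\,C^{\rm S}\le c\,C^{\rm H}$.

Costs add over orthogonal direct sums. To see this, select summand $s$ with probability $c_s/\sum c_{s'}$, estimate the projection of $X$ on it, and divide by that probability.

We may also discard modes, or heat them by adding classical Gaussian noise. This leaves the derivatives of the remaining moments unchanged, so only the norm used to bound the variance changes.

Three measurements supply the basic costs.

*(i) Heterodyne detection.* Estimate $X$ by its antinormally ordered symbol. The variance is (3), with $w_{ij}$ replaced by $(N_i+1)(N_j+1)$ and $\lambda_i$ by $N_i+1$. For passive entries,
$$\frac{w_{ij}}{(N_i+1)(N_j+1)}=\frac12\Big(\frac{N_i}{N_i+1}+\frac{N_j}{N_j+1}\Big).$$
For active entries the ratio is larger, and is at least $\frac12$. Thus $\mathcal V$ has cost $1+1/N$, which gives $\Delta_k\le1/N$. The linear and active observables have cost 2. They have cost 4 together with the passive entries for which $\max\{N_i,N_j\}>1$.

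*(ii) Pairwise measurements.* Split the pairs $i\ne j$ into at most $m$ matchings according to $i+j \bmod m$. In each matching the observables $a_i^\dagger a_j+a_j^\dagger a_i$ commute, and so do the observables ${\rm i}(a_i^\dagger a_j-a_j^\dagger a_i)$. The number operators also commute. A commuting family has cost 1, so the passive observables have cost $2m+1$. With (i), this gives $\Delta_k\le2m+2$.

*(iii) The pointer.* Apply the readout above to an orthonormal basis of $\mathcal V$. Then $\|\Xi\|_{\rm op}\le\|\Phi^{-1}\|^2\le4$, so $\mathcal V$ has cost $O(1+\mu)$.

We need one further estimate.

**Lemma 3** (Appendix C). If $m'$ modes all have occupation $n\le1$, their passive observables have cost $O\big(1+\sqrt{m'/(kn)}\big)$.

Let $\mathcal P(n)$ be the space of passive observables of the modes with $N_i\le n$. Set $n_0=\min\{1,m/k\}$ and $n_s=2^{-s}n_0$.

The complement $\mathcal P(n_0)^\perp$ has cost $O(1)$. If $n_0=1$, this is (i). Otherwise, heat each mode to $\max\{N_i,n_0\}$ and apply (iii), now with $\mu\le1$. Heating multiplies squared norms on $\mathcal P(n_0)^\perp$ by at most 9, because each $\lambda_i$ grows by at most a factor 3 and each passive weight involved by at most a factor 4.

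On $\mathcal P(n_s)\ominus\mathcal P(n_{s+1})$ we have $w_{ij}\ge n_s/4$. Keep the modes with $N_i\le n_s$ and heat them all to $n_s$. The weights become at most $2n_s$, so Lemma 3 gives cost $O\big(\sqrt{m/(kn_s)}\big)$.

This subspace is nonzero only if $N\le n_s\le1$. Summing the geometric series shows that $\mathcal V$ has cost $O(1+\sqrt\mu)$. Hence $\Delta_k\lesssim\sqrt\mu$ for $\mu\ge1$, and Theorem 2 gives the same bound for $\mu\le1$. This proves the upper bound in (6).

**Lower bound from thermal light.** Take the zero-mean, phase-insensitive Gaussian states with coherence matrix
$$\Gamma_\theta=NI+\sum_\alpha\theta_\alpha h_\alpha,\qquad\mathrm{Tr}[\rho_\theta\,\mathcal N(h)]=\mathrm{tr}(h\Gamma_\theta).\tag{15}$$
Here the $h_\alpha$ are an orthonormal basis of the $p=m^2-1$ traceless Hermitian matrices. The SLDs $\mathcal N(h_\alpha)/\kappa$ commute with $\rho$, and $C^{\rm H}=C^{\rm S}=\kappa p$.

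Let $\mathcal N_k(h)$ be the sum of $\mathcal N(h)$ over the $k$ copies. A POVM defines states
$$\rho_x=\sqrt{\rho^{\otimes k}}\ \Pi(dx)\sqrt{\rho^{\otimes k}}\big/P(dx),$$
whose average is $\rho^{\otimes k}$. Define $\gamma(x)\ge0$ by $\mathrm{Tr}[\rho_x\,\mathcal N_k(h)]=\mathrm{tr}(h\gamma)$, and let $s(x)$ be its traceless part. Write $\mathbb E_x$ for the average over outcomes.

The score of $\theta_\alpha$ is $\mathrm{tr}(h_\alpha s)/\kappa$. The Fisher matrix $F$ therefore has trace $\mathcal I/\kappa^2$, where $\mathcal I=\mathbb E_x\,\mathrm{tr}\,s^2$. The classical Cramér–Rao inequality gives $\mathrm{tr}\,\Sigma\ge p^2/\mathrm{tr}F$, so
$$\frac{C^{(k)}}{C^{\rm H}}\ge\inf_\Pi\frac{k\kappa p}{\mathcal I}.\tag{16}$$

**Lemma 4** (Appendix D). Let $k_0=m(1+1/N)$ and $t=kmN$. For every POVM:

(a) if $k\ge k_0$, then $\mathbb E_x\,\mathrm{tr}\,s^4\le176\,m^3(k\kappa)^2$;

(b) if $N\le1$ and $t\le m^2$, then $\mathcal I\le30\,t\,(1+\sqrt t+mN)$.

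Suppose first that $k\ge k_0$, so that $\mu\le(N+1)^{-2}$. The law of total variance gives
$$k\kappa p-\mathcal I=\mathbb E_x\sum_\alpha\mathrm{Var}_{\rho_x}\mathcal N_k(h_\alpha).$$
The inner sum is independent of the basis $\{h_\alpha\}$, so we may adapt that basis to the eigenvectors of $s(x)$. Robertson's inequality bounds the two variances belonging to each pair $i<j$, taken together, from below by $|s_i-s_j|$, where the $s_i$ are the eigenvalues.

Since $\mathrm{tr}\,s=0$, we have $\sum_{i<j}|s_i-s_j|\ge\frac m2\mathrm{tr}|s|$. Hölder's inequality then gives
$$k\kappa p-\mathcal I\ \ge\ \frac m2\,\mathbb E_x\mathrm{tr}|s|\ \ge\ \frac m2\,\frac{\mathcal I^{3/2}}{(\mathbb E_x\mathrm{tr}\,s^4)^{1/2}}.$$
If $\mathcal I\ge k\kappa p/2$, Lemma 4(a) and $p\ge3m^2/4$ yield
$$1-\frac{\mathcal I}{k\kappa p}\ge\frac{\sqrt{3\mu}}{2^{7/2}\sqrt{176}}\ge\frac{\sqrt\mu}{90}.$$
Otherwise $k\kappa p/\mathcal I>2$. In both cases $k\kappa p/\mathcal I\ge1+\sqrt\mu/90$, so $\Delta_k\ge\sqrt\mu/90$.

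If $k<k_0$, apply this to a multiple of $k$ in $[k_0,2k_0]$. It gives $\Delta_k\ge1/[90\sqrt2(N+1)]$, which completes the proof of (7).

Finally, let $d=\min\{m,1/N,\sqrt\mu\}$. If $d<240$, then $1/(N+1)\ge d/480$, and (7) gives $\Delta_k\gtrsim d$. If $d\ge240$, then $N<1$ and $t<m^2$. Lemma 4(b) and (16) give
$$1+\Delta_k\ge\frac{m}{40(1+\sqrt t+mN)}\ge\frac d{120},$$
so $\Delta_k\ge d/240$. This proves Theorem 1. ∎

**States with pure normal modes.** Theorem 2 extends to models with some $N_i=0$, provided their SLDs lie in $\mathcal V$ and $C^{\rm H}$ is read as the value of (2). Take $N$ to be the minimum of 1 and the positive occupations.

In the pointer and in Lemmas 1 and 2, use the norm (3) computed from the occupations $\max\{N_i,N\}$. Keep the true $\Lambda$ in (4) and (9). The inequalities (5) still hold, and the new norm dominates the true one.

Passive terms involving only pure modes annihilate $\rho$ and can be deleted from the $X_\alpha$. On the remaining observables the two squared norms differ by at most a factor 9, as in the heating step. Every error term in the proof therefore changes only by a universal factor.

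### C. Case studies

**Coherence of thermal light.** The model (15) attains the worst-case order in every regime. Its parameters are asymptotically compatible, yet for $N\le1$ and small $\delta$ a block must contain $kmN=\Theta(m^2/\delta^2)$ photons on average to reach a relative excess $\delta$. Classical feedback between blocks does not reduce this requirement, because the lower bounds control the trace of the Fisher matrix, which adds over successive measurements.

**Phase and loss.** In the first example of Ref. [1], a displaced squeezed vacuum with squeezing $r\neq0$ passes through a channel of transmissivity $0<\eta_{\rm t}<1$. The output has $N(N+1)=\eta_{\rm t}(1-\eta_{\rm t})\sinh^2r$. Theorem 2 shows that the HCRB computed there is attained up to a relative excess
$$O\Big(\big[k\,\eta_{\rm t}(1-\eta_{\rm t})\sinh^2r\big]^{-1/2}\Big)$$
once the bracket exceeds 1. This is uniform in the displacement and the weight.

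**Displacement and squeezing.** In the second example of Ref. [1], one or two thermal modes of occupation $n>0$ are squeezed and displaced. The relative excess is $O\big(\min\{1/n,\,[kn(n+1)]^{-1/2}\}\big)$, uniformly in the squeezing.

## III. Discussion

The SDP of Ref. [1] approximates the precision attainable on $k$ copies with a relative error controlled by the number of modes and the smallest thermal occupation. Theorem 1 gives the exact worst-case order of that error, and Theorem 2 turns a solution of the SDP into a measurement. The receiver keeps exact first moments and reaches the rate $k^{-1/2}$ for any number of linear and quadratic observables.

For $k=1$, Eq. (6) is of order $\min\{m,1/N\}$, the local counterpart of the tomography result of Ref. [8]. For $N$ of order $1/m$ and $k\le m^2$, it reproduces the order $m/\sqrt k$ of Refs. [8,9]. Our statements concern locally unbiased estimation at a known operating point, and do not by themselves give sample complexities in trace distance.

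The constants in the upper bound are large and have not been optimized, and we do not claim an efficient circuit for $\mathcal U$. Particular models can converge faster than the worst case. Open problems include the optimal constants, a matching lower bound for a single mode, and the cost of locating the operating point.

## Appendix A: Proof of Lemma 1

**Cancellation at first order.** Let $G^{(r)}$ and $D^{(r)}$ be the parts homogeneous of degree $r$ in $g$. We have
$$Gy=\int_0^1e^{-sK}\big(y+\tau\,\partial_yT\big)e^{sK}\,ds .\tag{A1}$$
Hence $G^{(0)}=I$, $D^{(0)}=0$, and
$$(G^{(1)}y)_{lj}=\tau\sum_i\big[(c_{lij}-\tfrac12)g_{li}y_{ij}+(c_{lij}+\tfrac12)y_{li}g_{ij}\big].$$
Substituting in (4) and relabeling the indices of the second term gives
$$\omega(G^{(1)}y,z)=\frac{{\rm i}\tau}2\sum_{lij}g_{li}\Big[(\Lambda_l-\Lambda_j)(c_{lij}-\tfrac12)\,y_{ij}z_{jl}+(\Lambda_j-\Lambda_i)(c_{jli}+\tfrac12)\,z_{ij}y_{jl}\Big].$$

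The two coefficients in the bracket are equal. To check this, put $x_1=\Lambda_l-\Lambda_i$, $x_2=\Lambda_i-\Lambda_j$ and $x_3=\Lambda_j-\Lambda_l$, which sum to zero. If all three vanish, both coefficients are zero. Otherwise, equality means $x_3c_{lij}-x_2c_{jli}=-x_1/2$. This follows from
$$x_3(x_1^2-x_2^2)-x_2(x_3^2-x_1^2)=(x_2+x_3)(x_1^2-x_2x_3)=-\tfrac{x_1}2(x_1^2+x_2^2+x_3^2).$$
Thus $\omega(G^{(1)}y,z)$ is symmetric in $y$ and $z$. Since $\omega$ is antisymmetric, $D^{(1)}=0$.

**Majorants.** For any matrix $y$, write $\hat y_{ij}=\sqrt{w_{ij}}\,|y_{ij}|$. On $\mathfrak s$ we have $\|\hat y\|_F^2=2\|y\|^2$. By (5),
$$\widehat{yz}\le\sqrt{2/\kappa}\ \hat y\hat z\quad\text{entrywise},\qquad|\omega(y,z)|\le\mathrm{tr}(\hat y\hat z).\tag{A2}$$

Choose each $e_\nu$ supported on one set $\{(i,j),(j,i),(\bar i,\bar j),(\bar j,\bar i)\}$. Each such set supports at most two basis elements, so Cauchy–Schwarz gives
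$$\sum_\nu\big[\mathrm{tr}(\hat e_\nu Y)\big]^2\le4\|Y\|_F^2\qquad\text{for real }Y.\tag{A3}$$

Write $g=\sum g_\nu e_\nu$ and define the real symmetric Gaussian matrix
$$B=\tau\sqrt{2/\kappa}\,\sum_\nu g_\nu\hat e_\nu .$$
For matrix power series in the variables $g_\nu$, write $Y\ll Y'$ if, for each monomial, the hat of its coefficient in $Y$ is entrywise at most its coefficient in $Y'$.

All moments of independent standard Gaussians are nonnegative. For polynomials, $Y\ll Y'$ therefore implies $\mathbb E\|\hat Y\|_F^2\le\mathbb E\|Y'\|_F^2$. The same comparison applies to scalar polynomials dominated coefficient by coefficient.

By (A2) and $|c_{lij}|\le1$, the relation $Y\ll Y'$ implies $KY\ll(B+B^2)Y'$ and $YK\ll Y'(B+B^2)$. Also $y+\tau\partial_yT\ll\hat y+B\hat y+\hat yB$. Eq. (A1) now gives
$$Gy\ll E\hat yE,\qquad E=e^{2B+B^2}.$$
For linear observables, set $\hat u_i=\sqrt{\lambda_i}|u_i|$. The second inequality in (5) gives $Gu\ll E\hat u$ in the same way.

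By (A2), for $r\ge1$ the polynomial $D^{(r)}(e_\nu,y)$ is dominated by the degree-$r$ part of $\mathrm{tr}(\hat e_\nu E^2\hat yE^2)$.

Let $q_r$ be the coefficient of $x^r$ in $e^{8x+4x^2}$. The degree-$r$ parts of $E\hat yE$ and $E^2\hat yE^2$ have Frobenius norm at most $q_r\|B\|_{\rm op}^r\|\hat y\|_F$, and similarly for $E\hat u$. Using (A3), we obtain
$$\mathbb E\|G^{(r)}v\|^2\lesssim q_r^2\,\mathbb E\|B\|_{\rm op}^{2r}\,\|v\|^2,\qquad\sum_\nu\mathbb E\,D^{(r)}(e_\nu,y)^2\lesssim q_r^2\,\mathbb E\|B\|_{\rm op}^{2r}\,\|y\|^2 .\tag{A4}$$

**Summation.** By (A3), for a unit vector $x\in\mathbb R^{2m}$ the Gaussian variable $x^\top Bx$ has variance at most $8\tau^2/\kappa=8\beta^2/m$. The unit sphere has a $\frac14$-net of at most $9^{2m}$ points, and $\|B\|_{\rm op}$ is at most twice the maximum of $|x^\top Bx|$ on the net. Thus
$$\Pr(\|B\|_{\rm op}>a)\le\min\big\{1,\ 2\,(81e^{-a^2/(64\beta^2)})^m\big\}\le162\,e^{-a^2/(64\beta^2)}.$$
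It follows that $\mathbb E\|B\|_{\rm op}^{2r}\le(c_1\beta^2r)^r$ for a universal $c_1$.

Cauchy's estimate at radius $\sqrt r$ gives $q_r\le(e^{12}/\sqrt r)^r$. The square roots of the right-hand sides of (A4) are therefore $O\big((c_2\beta)^r\big)$ times $\|v\|$ or $\|y\|$, with $c_2$ universal. For $c_2\beta\le\frac12$ they sum geometrically.

The three claims follow because $G-I$ starts at degree one, $\mathbb EG^{(1)}=0$, and $D$ starts at degree two. ∎

## Appendix B: Proof of Lemma 2

Let $A^{(n)}$ be the component of $A$ of Hermite degree $n$, and write $A_\nu$ for $A_{e_\nu}$. The adjoint of $\partial_\nu$ under $\mathbb E$ is $\partial_\nu^*=g_\nu-\partial_\nu$. The operator $\sum_\nu\partial_\nu^*\partial_\nu$ equals $n$ on Hermite degree $n$. Set
$$f=\sum_{n\ge0}f^{(n+1)},\qquad f^{(n+1)}=-\frac1{n+1}\sum_\nu\partial_\nu^*A_\nu^{(n)}.$$
Then $\sum_\nu\partial_\nu^*\tilde A^{(n)}_\nu=0$. This says that $-\nabla f^{(n+1)}$ is the orthogonal projection of $A^{(n)}$ onto gradients, so the series for $\nabla f$ and $f$ converge in mean square. Also $\tilde A^{(0)}=0$, which gives $\mathbb E\tilde A_y=0$.

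Gaussian integration by parts shows that $d\tilde A^{(n)}=dA^{(n)}=(dA)^{(n-1)}$. Using $[\partial_y,\partial_\nu^*]=\langle y,e_\nu\rangle$, we obtain
$$\sum_\nu\partial_\nu^*(dA)^{(n-1)}(e_\nu,y)=(n+1)\,\tilde A_y^{(n)}.$$
Pair this with $\tilde A_y^{(n)}$ and apply Cauchy–Schwarz, using $\sum_\nu\mathbb E(\partial_\nu\tilde A_y^{(n)})^2=n\,\mathbb E(\tilde A_y^{(n)})^2$. The result is
$$\mathbb E\big(\tilde A_y^{(n)}\big)^2\le\frac n{(n+1)^2}\sum_\nu\mathbb E\,(dA)^{(n-1)}(e_\nu,y)^2 .$$
Summing over $n$, with $n/(n+1)^2\le\frac14$, proves the lemma. ∎

## Appendix C: Proof of Lemma 3

In this appendix we write $m$ for $m'$, and set $\kappa=n(n+1)$ and $t=kmn$. The claimed cost is $O(1+m/\sqrt t)$.

If $t<1$, measurement (ii) suffices. If $t>m^2/81$, then $\mu<81$ and (iii) suffices. We may therefore assume $1\le t\le m^2/81$. The total photon number has cost 1, so only traceless $h$ need be considered.

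We use Keyl's measurement [13]. Its square-root gain is known from qudit tomography [14], and a Casimir argument for its fermionic analogue appears in Ref. [9].

Under the action of $U(m)$ on all copies, the Fock space splits into irreducible representations $V_\zeta$, with multiplicities. They are labeled by partitions $\zeta$, and $|\zeta|$ is the photon number. On each one, measure the POVM $\dim V_\zeta\;U|\zeta\rangle\langle\zeta|U^\dagger\,dU$, where $|\zeta\rangle$ is the highest-weight vector and $dU$ is Haar measure.

In the notation preceding (16), $\gamma=U\,\mathrm{diag}(\zeta)\,U^\dagger$, so
$$\mathcal I=\mathbb E_x\Big[\sum_i\zeta_i^2-|\zeta|^2/m\Big].$$
Haar averaging gives $\mathbb E_x\,\mathrm{tr}(hs)\,\mathrm{tr}(h's)=(\mathcal I/p)\,\mathrm{tr}(hh')$ for traceless $h,h'$, where $p=m^2-1$.

Consider the estimator $(\kappa p/\mathcal I)\,\mathrm{tr}(hs)$. It has the required response to traceless passive tangents. Its response to the total photon number vanishes, because $s$ averages to zero for each $\zeta$. Its response to linear and active tangents vanishes, because the POVM conserves photon number. The cost is thus $k\kappa p/\mathcal I\le2tm/\mathcal I$.

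Let $J_{ij}$ be the sum of $a_i^\dagger a_j$ over the copies. The Casimir operator $\sum J_{ij}J_{ji}$ equals $\sum_i\zeta_i(\zeta_i+m+1-2i)$ on $V_\zeta$. By Wick's theorem its mean is $mk^2n^2+m^2k\kappa$, which is at least $m\,\mathbb E_x|\zeta|$. Hence
$$\mathbb E_x\sum_i\zeta_i^2\ge\mathbb E_x\sum_i(2i-1)\zeta_i .$$

At most $r^2$ cells $(i,j)$ of a Young diagram have $\max\{i,j\}\le r$. Therefore
$$\sum_i\zeta_i^2+\sum_i(2i-1)\zeta_i=\sum_{(i,j)\in\zeta}(2i+2j-2)\ge2\sum_{a=1}^{|\zeta|}\sqrt a\ge\tfrac43|\zeta|^{3/2}.$$
Jensen's inequality now gives $\mathbb E_x\sum\zeta_i^2\ge\frac23t^{3/2}$. Also $\mathbb E_x|\zeta|^2=t^2+t(n+1)\le3t^2$. Since $\sqrt t\le m/9$, we obtain $\mathcal I\ge t^{3/2}/3$, and the cost is at most $6m/\sqrt t$. ∎

## Appendix D: Proof of Lemma 4

**Part (a).** Let $Y$ be the $m\times m$ matrix of operators $Y_{ij}=a_i^\dagger a_j-N\delta_{ij}$, and let $Y_k$ be its sum over the copies. Write $\langle\!\langle\cdot\rangle\!\rangle=m^{-1}\mathrm{Tr}[\rho^{\otimes k}\,\mathrm{tr}(\cdot)]$.

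The expectation of $Y_k$ in $\rho_x$ is $(\gamma-kNI)^\top$. Apply Jensen's inequality to each eigenvector of this matrix. Removing the trace at most doubles a Schatten 4-norm, so
$$\mathbb E_x\,\mathrm{tr}\,s^4\le16\,\mathbb E_x\,\mathrm{tr}(\gamma-kNI)^4\le16m\,\langle\!\langle Y_k^4\rangle\!\rangle .$$

The entries of $Y$ have zero mean, and $\mathrm{Tr}(\rho\,Y_{ij}Y_{lr})=\kappa\,\delta_{ir}\delta_{jl}$. In the expansion of $Y_k^4$, terms in which some copy occurs only once vanish. The two noncrossing pairings each give $m^2\kappa^2$, and the crossing pairing gives $\kappa^2$. Thus
$$\langle\!\langle Y_k^4\rangle\!\rangle=k\langle\!\langle Y^4\rangle\!\rangle+k(k-1)(2m^2+1)\kappa^2 .$$

The matrix $Y+NI$ is positive. With $\hat n$ the photon number of one copy,
$$\mathrm{tr}(Y+NI)^4=\hat n(\hat n+m-1)^3\le\hat n(\hat n+m)(\hat n+m+1)(\hat n+m+2).$$
Under the negative binomial law of $\hat n$, the right side has mean $m(m+1)(m+2)(m+3)N(N+1)^3$. For $m\ge2$ it follows that
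$$\langle\!\langle Y^4\rangle\!\rangle\le\langle\!\langle(Y+NI)^4\rangle\!\rangle+N^4\le8m^3N(N+1)^3 .$$
When $k\ge k_0$, this gives $\langle\!\langle Y_k^4\rangle\!\rangle\le11(k\kappa m)^2$, which proves (a).

**Part (b).** The second moment of the total photon number gives
$$\mathcal I\le\mathbb E_x(\mathrm{tr}\,\gamma)^2\le t^2+2t.$$
This settles the case $t<1$.

For $t\ge1$ we bound $\|\gamma\|_{\rm op}$. The argument is a bosonic form of the first-moment bound for increasing subsequences [15]. Related Fisher information bounds for qudits appear in Refs. [16,17].

For a subspace $\mathcal S$ of the $r$-photon sector, put
$$\mathcal O(\mathcal S)=\sum_\psi a^\dagger(\psi)\,a(\psi).$$
The sum runs over an orthonormal basis of $\mathcal S$, and $a^\dagger(\psi)$ is the polynomial in creation operators that produces $\psi$ from the vacuum. The operator $\mathcal O(\mathcal S)$ is independent of the basis, increases with $\mathcal S$, and has thermal mean $N^r\dim\mathcal S$.

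The one-photon space is $\mathbb C^m\otimes\mathbb C^k$. For a unit vector $u\in\mathbb C^m$, let $\hat n_u$ count the photons in mode $u$ over all copies. Then
$$\binom{\hat n_u}r=\mathcal O\big(\mathrm{Sym}^r(u\otimes\mathbb C^k)\big)\le\mathcal O\big(\mathrm{Sym}^r\mathbb C^m\otimes\mathrm{Sym}^r\mathbb C^k\big),$$
and the right side does not depend on $u$.

Choose $u$ to be the top eigenvector of $\gamma(x)$. Using $(n-r)_+^r\le r!\binom nr$ and convexity, we get
$$\mathbb E_x(\|\gamma\|_{\rm op}-r)_+^r\le r!\,N^r\binom{m+r-1}r\binom{k+r-1}r\le\Big[\frac{eN(m+r)(k+r)}r\Big]^r .$$

Take $r=\lceil\sqrt t\rceil+1$, so that $2\le r\le3\sqrt t$. Since $N\le1$ and $kN=t/m\le\sqrt t$, the bracket is at most $e(5\sqrt t+mN)$. Hence
$$\big(\mathbb E_x\|\gamma\|_{\rm op}^2\big)^{1/2}\le17(\sqrt t+mN).$$
Finally, Cauchy–Schwarz gives
$$\mathcal I\le\mathbb E_x\big[\|\gamma\|_{\rm op}\,\mathrm{tr}\,\gamma\big]\le17\sqrt3\;t\,(\sqrt t+mN),$$
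which proves (b). ∎

## References

[1] S. Chang, M. G. Genoni and F. Albarelli, Commun. Phys. **9**, 126 (2026); arXiv:2504.17873.

[2] A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory*, 2nd ed. (Edizioni della Normale, Pisa, 2011).

[3] M. Hayashi and K. Matsumoto, J. Math. Phys. **49**, 102101 (2008).

[4] Y. Yang, G. Chiribella and M. Hayashi, Commun. Math. Phys. **368**, 223 (2019).

[5] M. Tsang, Phys. Rev. Lett. **137**, 070804 (2026); arXiv:2603.17955.

[6] T. Aziz, A. Smerzi and D. Wang, *Collective measurement size in multiparameter quantum sensing*, arXiv:2612.43993.

[7] H. Chen, *Thermodynamic precision limits in non-Abelian quantum transport*, arXiv:2612.37153.

[8] Chen, Mele, Mele and Preskill, preprint (September 2026); results quoted as stated in Ref. [9].

[9] R. Rubin, *Upper and lower bounds for few-copy Gaussian tomography, and the absence of a fermionic warm regime*, arXiv:2611.07271.

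[10] A. Serafini, *Quantum Continuous Variables: A Primer of Theoretical Methods* (CRC Press, Boca Raton, 2017).

[11] E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. **44**, 725 (1965).

[12] J. Moser, Trans. Amer. Math. Soc. **120**, 286 (1965).

[13] M. Keyl, Rev. Math. Phys. **18**, 19 (2006).

[14] S. Chen, J. Li and A. Liu, *An optimal tradeoff between entanglement and copy complexity for state tomography*, STOC 2024; arXiv:2402.16353.

[15] J. M. Hammersley, *A few seedlings of research*, Proc. Sixth Berkeley Symp. Math. Statist. Probab. **1**, 345 (1972).

[16] U. Keskin, J. Luo, M. Majid and M. Radzihovsky, *Tight lower bounds for state tomography with limited entanglement*, arXiv:2609.05718.

[17] A. Nayak and X. Zhou, *Optimal low-rank quantum state tomography with bounded-sample joint measurements*, arXiv:2609.10514.
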